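\documentclass[onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{definition}{\bf Definition}
\newtheorem{corollary}{\bf Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bmt}{\mathrm{bm}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\poly}{\operatorname{poly}}

\begin{document}
\sloppy
\title{Information-friction near capacity: polylogarithmic energy per bit suffices for encoding and decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Must a decoder that operates within $\epsilon$ of channel capacity spend energy polynomial in $1/\epsilon$ on each bit? Grover's information-friction model charges a planar circuit for the number of bits it moves times the distance they travel. His lower bound in this model is of order $\sqrt{\log(1/\epsilon)}$ per bit, whereas known decoders spend at least order $1/\epsilon$. We show that the true cost is polylogarithmic. On every discrete memoryless channel there are codes with gap $\epsilon$ and block-error probability $P_e$ whose encoder and decoder both spend $O(\log^7\frac{1}{\epsilon P_e})$ bit-meters per bit. The schedule of messages is fixed in advance, and the blocklength is $\epsilon^{-2}$ up to a polylogarithmic factor. The construction is a hierarchy of random linear maps whose outputs are staggered in time, which turns the usual multiplicative loss per level into an additive one. The model does not charge for computation inside a node, so we also study circuits made only of constant-size gates. For these the cost remains polylogarithmic on the erasure channel, and it is smaller than every power of $\frac{1}{\epsilon P_e}$ on all binary-input symmetric channels.
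\end{abstract}

\section{Introduction}

What does it cost to move information around inside a decoder that works close to the Shannon limit? Grover~\cite{Grover} made the question precise with the information-friction model, in which energy is proportional to \emph{bit-meters}: the number of bits in a message times the distance it travels, summed over all messages. For the binary symmetric channel (BSC), he showed that encoders, and decoders with a fixed schedule of messages, need $\Omega(\sqrt{\log(1/P_e)})$ bit-meters per bit to reach block-error probability $P_e$. He also showed that such decoders need $\Omega(\sqrt{\log n})$ per bit at blocklength $n$. A code within $\epsilon$ of capacity has $n=\Omega(\epsilon^{-2})$~\cite{PPV}, so the cost per bit grows at least as fast as $\sqrt{\log(1/\epsilon)}$. He left open how far these bounds are from the truth.

What is known from the other side? Blake and Kschischang proved related lower bounds in Thompson's VLSI model~\cite{Thompson} and in three dimensions~\cite{BK1,BK2}. They also showed that standard polar encoders and decoders of high rate need energy $n^{3/2}$, and that mesh circuits attain this up to logarithmic factors~\cite{BKpolar}. Even at the shortest possible blocklength, such a circuit spends order $1/\epsilon$ per bit. Recently Blake~\cite{Blake} matched the dependence on $P_e$ up to polylogarithmic factors with expander codes, which operate at a fixed distance from capacity. We know of no earlier decoder that spends less than order $1/\epsilon$ per bit. The upper and lower bounds on the price of approaching capacity have thus been exponentially far apart.

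In Section~\ref{sec:upper} we close this exponential gap. Theorem~\ref{thm:main} gives, for every discrete memoryless channel, an encoder and a decoder that spend $O(\log^7\frac1{\epsilon P_e})$ bit-meters per bit, in the same model in which the lower bounds were proved. On the BSC the minimum decoding energy per bit is therefore $(\log\frac1{\epsilon P_e})^{\Theta(1)}$. In Section~\ref{sec:gates} we also account for the computation inside nodes, by allowing only constant-size gates. The cost is then still polylogarithmic on the erasure channel (Theorem~\ref{thm:bec}), and it is $O((\epsilon P_e)^{-\delta})$ for every $\delta>0$ on all binary-input symmetric channels (Theorem~\ref{thm:bms}).

Why should so little energy be enough? A square of side $L$ holds $L^2$ channel outputs, and the uncertainty they leave fluctuates by about $L$ bits. The square should therefore exchange about $L$ bits with its surroundings, over a distance of about $L$. That is a constant cost per channel use at each scale, and only $O(\log(1/\epsilon))$ scales matter. Polar codes~\cite{Arikan} with large kernels~\cite{FHMV,GRY}, pruned as in~\cite{Relaxed,Pruned}, come close to this picture. However, each level of their recursion replaces one fluctuating count by the indicators that it exceeds various thresholds. The standard deviations of these indicators add up to a constant factor more than that of the count. The factors compound over the levels, and only larger kernels, which themselves move bits farther, can offset them.

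We remove this loss by \emph{staggering} the outputs of consecutive kernels, so that the next level receives bits from many different thresholds at once. The uncertainty in such a group is almost a linear function of the count, and each level adds only a constant to its standard deviation. Staggering is compatible with successive decoding because consecutive counts are close to each other, a property that we show reproduces itself from level to level. Diagonal layering is an old idea: it appears in Foschini's space-time architecture~\cite{Foschini} and in the universal polar codes of Hassani and Urbanke~\cite{HU}. To our knowledge, its use to control fluctuations across scales is new. We also use Gallager's mapping for nonuniform inputs~\cite{Gallager} and the passage from random binning to channel coding as in~\cite{YAG}.

\section{System model and notation}

\subsection{Channel model}
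The channel $W$ is discrete and memoryless, with finite alphabets and capacity $C>0$. The hard-decision Gaussian channel of~\cite{Grover}, which is a BSC, is the main example. A code maps $k$ fair bits to $n$ channel inputs.

\begin{definition}[$(\epsilon,P_e)$-code]
A code with its decoder is an $(\epsilon,P_e)$-code if $k/n\ge C-\epsilon$ and its average block-error probability is at most $P_e$.
\end{definition}

Throughout, $0<\epsilon\le\frac12\min(C,1)$ and $0<P_e\le\frac12$. Logarithms are to base $2$, and
\[
\Lambda=\log\frac1{\epsilon P_e}.
\]
Implied constants may depend on $W$ unless they are called absolute. We write $\sd$ for standard deviation.

\subsection{Implementation, computation, and energy models}
The next two definitions restate the model of~\cite{Grover}.

\begin{definition}[Implementation Model $(\lambda,\mu)$]
A circuit is a finite set of nodes on a planar square lattice of spacing $\lambda$. Each input bit starts at its own node and each output bit must end at its own node; a channel symbol occupies $O(1)$ nodes. Any node may send a binary string to any other. The string is a function of what the sender has received so far, including its input bit. The bit-meters $\bmt$ of a computation are the sum, over its messages, of the number of bits times the Euclidean distance traveled. Its energy is $\mu\cdot\bmt$.
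\end{definition}

\begin{definition}[Fixed-message-length computation]
A computation has fixed message length if the order, endpoints and lengths of its messages do not depend on its input.
\end{definition}

All our computations are of this kind, so the energy bounds hold for every input. Nodes have finite memory but are otherwise unrestricted, except in Section~\ref{sec:gates}, which uses the following definition.

\begin{definition}[Gate-level circuit]
A circuit is gate-level if its computation has fixed message length, every node stores a bounded number of bits, and every message is one bit, given by a prescribed function of the bits stored at the sender.
\end{definition}

We take $\lambda=1$ in the proofs.

\section{Upper bounds on bit-meters and information-friction energy of encoding and decoding}
\label{sec:upper}

We first describe how a random linear map reveals a word, one bit at a time. Let $Q$ be a distribution on $\{0,1\}^N$, let $X\sim Q$, and put $J=-\log Q(X)$. Let $A$ be an independent, uniformly random, invertible $N\times N$ binary matrix. For an integer $r\ge0$, say that $x$ \emph{agrees to depth $r$} if $Ax$ and $AX$ have the same first $\min(r,N)$ bits. Let $Z_r$ be the $Q$-probability of these words, and put
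\[
\xi_r=\log\frac{Z_{r-1}}{Z_r},\qquad R=\sum_{r\ge1}\big(\xi_r-\ind\{r\le J\}\big)^2 .
\]
Thus $\xi_r$ is the self-information of bit $r$ of $AX$ given $A$ and the earlier bits, and $\xi_r=0$ for $r>N$.

\begin{lemma}\label{lem:hash}
There is an absolute constant $c_*$ such that, for all $Q$ and all integers $a\ge0$ and $\ell\ge1$:
\begin{enumerate}
\item[(a)] $\Pr(2^aZ_a>1+3\cdot2^{-\ell/4})\le 2^{1+\ell/4}\Pr(J<a+\ell)+2^{-\ell/2}$;
\item[(b)] $X$ is the unique most likely word that agrees to depth $a$, except with probability $\Pr(J>a-\ell)+2^{-\ell}$;
\item[(c)] $\E R\le c_*$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

Part (c) says that the bits pass from unpredictable to predictable at position $J$, with bounded total squared error.

The \emph{rounded forecast} for bit $r$ is its conditional distribution given $A$ and the earlier bits, with the smaller of the two probabilities rounded up to a multiple of $2^{-\ell}$. Let $2^{-\tilde\xi_r}$ be the probability it gives to the true bit, with $\tilde\xi_r=0$ for $r>N$. Rounding moves a probability towards $1/2$ and multiplies it by at least $1-2^{1-\ell}$. For $\ell\ge5$ this has two consequences. First, for integers $0\le z<z'$,
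\begin{equation}\label{eq:lr}
2^{-z}\prod_{z<r\le z'}2^{-\tilde\xi_r}\ \ge\ (1-2^{1-\ell})^{z'-z}\,\frac{Q(X)}{2^zZ_z},
\end{equation}
because the unrounded product is $Z_{z'}/Z_z$ and $Z_{z'}\ge Q(X)$. Second, if $z\le J\le z'$ and $z'-z\le2^\ell$, then
\begin{equation}\label{eq:rough}
\text{the squared increments of }(1,\tilde\xi_{z+1},\dots,\tilde\xi_{z'},0)\text{ sum to at most }10+16R .
\end{equation}
Indeed, $(\tilde\xi_r-\chi)^2\le2(\xi_r-\chi)^2+2^{5-2\ell}$ for $\chi\in\{0,1\}$. The sequence is therefore within squared Euclidean distance $2R+1$ of the step sequence $\ind\{r\le J\}$, which has one unit jump. The sum in~\eqref{eq:rough} is then at most $2+8(2R+1)$.

\subsection{Blocks, streams and forecasts}

Fix the absolute constants $c_1=43+64c_*$ and $c_0=\lceil16c_1\rceil$, and set
\begin{equation}\label{eq:par}
\begin{gathered}
\ell=\lceil c_W\Lambda\rceil,\qquad B=\lceil\ell^{3/2}\rceil,\qquad \theta=c_0B\ell,\qquad \Delta=2B\theta,\\
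M=\Delta^2,\qquad s=B\Delta,\qquad L_j=\Delta^{j+1},\qquad \gamma=2^{-\ell/6}.
\end{gathered}
\end{equation}
Note that $\Delta=\Theta(\ell^4)$. Let $K\ge0$ be least with $L_K\ge c_2\ell^2/\epsilon$, and let $n=L_K^2=O(\ell^{12}/\epsilon^2)$. The constant $c_2$ depends only on $W$ and is fixed in the proof of Theorem~\ref{thm:main}. The constant $c_W$ is chosen last. We take it so large that
\[
n\le2^{\ell/100},\qquad 2^{-\ell/7}\le\min(P_e/2,\,1/16),
\]
and that every inequality below which holds for all large $\ell$ is valid. In particular $K\le\ell/200$.

Each channel input is a fixed function of a \emph{label} of $b=\ell$ fair bits. We choose the function so that the input distribution has the same support as a capacity-achieving one and differs from it by at most $2^{-\ell}$ in each coordinate. Its mutual information $I$ is then at least $C-\epsilon/2$. Its information density $\imath(x;y)$ is bounded, on pairs of positive probability, by a constant depending only on $W$. For a binary-input symmetric channel one can take $b=1$.

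\begin{definition}[Block]
A level-$j$ block is an $L_j\times L_j$ array of \emph{cells}, one for each channel use, with a distinguished node called its \emph{processor}. For $j\ge1$ it is the union of $M$ independent level-$(j-1)$ blocks, its \emph{children}. Its \emph{source bits} are the labels of its cells and a fixed number of further fair bits, called \emph{fresh}, which are not transmitted. Its \emph{design} is a random collection of matrices and delays, independent of the source bits and the noise. The design determines an invertible linear map from the source bits to three groups of bits: \emph{frozen bits}, \emph{message bits}, and a \emph{stream} $V=(V_1,\dots,V_{T_j})$. Each \emph{batch} $V_t$ has at most $B$ bits and may be empty. The \emph{side information} $S$ consists of the design, the channel outputs and the frozen bits.
\end{definition}

For now all source bits are random. The design and the frozen bits will be fixed, and built into the circuits, at the end.

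\begin{definition}[Forecasts and loads]
A forecast rule assigns to each value of $(S,V_{<t})$ a product distribution for $V_t$. All its bit probabilities are multiples of $2^{-\ell}$, and at most one bit is neither fair nor certain. The rule defines the \emph{model law} of $(S,V)$, as follows. The design and channel outputs have their actual distribution. Given these, the frozen bits are independent and fair. The batches are then drawn successively from the forecasts. The \emph{load} $\iota_t$ is minus the logarithm of the probability that the forecast gives to $V_t$, and $\iota_0=0$.
\end{definition}

A forecast can be written with $4B$ bits. Under the model law $0\le\iota_t\le B+\ell\le2B$; outside its support we cap the loads at $2B$. We write $\tilde\E$ for expectation under the model law.

\begin{definition}[Call]
A call to a processor is a message of $B+1$ bits, which is either \emph{idle} or delivers the next batch of its stream. The processor answers with $4B$ bits that describe the forecast for the first batch it has not yet received, if there is one.
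\end{definition}

\begin{definition}[Admissible block]
A level-$j$ block, with its forecast rule and its procedure for answering calls, is $\beta$-\emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] The actual law of $(S,V)$ is within $\beta$ of the model law in total variation.
\item[(A2)] Under the model law, $\sd(\iota_t)\le2+6j$ and $\tilde\E(\iota_t-\iota_{t-1})^2\le c_1/\Delta$ for $1\le t\le T_j$.
\item[(A3)] Outside an event of actual probability at most $\beta$, the following is true for every sequence of calls that delivers the true batches in order, with idle calls inserted arbitrarily. All answers are the forecasts prescribed by the rule, and after the last batch every processor in the block knows the message bits that it created.
\end{enumerate}
\end{definition}

To prove (A1) we use an elementary observation. Suppose that $X\sim P$, that a map $g$ is injective on a set $\mathcal G$, and that $\tilde P(g(x))\ge(1-\eta)P(x)$ for $x\in\mathcal G$. The law of $g(X)$ and $\tilde P$ then have overlap at least $(1-\eta)P(\mathcal G)$, so
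\begin{equation}\label{eq:tv}
d_{\rm TV}\big(\text{law of }g(X),\tilde P\big)\le\eta+P(\mathcal G^c).
\end{equation}

\begin{lemma}\label{lem:base}
There is a $\gamma$-admissible level-$0$ block with $T_0=O(\sqrt\ell\,\Delta)$ and at most $MI$ message bits. Its only internal communication, apart from output, is the collection of the channel outputs at the processor.
\end{lemma}
\begin{IEEEproof}
Let $X$ consist of the $M$ labels and $w$ fresh bits, and let $Q$ be its posterior given the channel outputs. Then $J=bM+w-\sum\imath(x;y)$, summed over the cells. By Hoeffding's inequality there is $c=c(W)$ such that $|J-\E J|\le c\Delta\sqrt\ell$, except with probability $2e^{-\ell}$. Put $w=2\lceil c\Delta\sqrt\ell+\ell+1\rceil$ and $f=\lfloor\E J\rfloor-w/2$. Then $f\ge0$ and $f+w\le bM+w$, and on the event above $f+\ell\le J\le f+w-\ell$.

The design is a random invertible matrix $A$ and a delay $d$, uniform on $\{0,\dots,\Delta-1\}$. The first $f$ bits of $AX$ are frozen. For $1\le u\le w$, bit $f+u$ forms batch $d+u$. The other batches are empty, and $T_0=w+\Delta$. The remaining bits, at most $MI$ in number, are message bits. The rule uses rounded forecasts, and forecasts a fair bit if the conditioning event has probability zero. After the last batch the processor decodes $X$ as the most likely word that agrees to depth $f+w$.

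Let $\mathcal G$ be the event that $f+\ell\le J\le f+w-\ell$, that $2^fZ_f\le1+3\cdot2^{-\ell/4}$, and that this most likely word is unique and equals $X$. By Lemma~\ref{lem:hash}, $\Pr(\mathcal G^c)=O(2^{-\ell/2})$, which gives (A3). On $\mathcal G$ the frozen bits and the stream determine $X$, so \eqref{eq:lr} and~\eqref{eq:tv} give (A1).

The self-information of one bit has second moment at most $2$, so $\sd(\iota_t)\le2$. On $\mathcal G$, by~\eqref{eq:rough}, the squared increments of the whole load sequence sum to at most $2+2(10+16R)$. Averaging over $d$ gives $\E[\ind_{\mathcal G}(\iota_t-\iota_{t-1})^2]\le(22+32c_*)/\Delta$. Passing to the model law adds at most $8B^2\gamma\le1/\Delta$. This proves (A2).
\end{IEEEproof}

\subsection{Merging blocks by staggering}

The next lemma is the main step. The area grows by a factor of $\Delta^2$, the stream grows by a factor of essentially $\Delta$, and the batch size does not change.

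\begin{lemma}\label{lem:merge}
Let $j<K$. From a $\beta$-admissible level-$j$ block with $T=T_j\le2^{\ell/100}$ one can build a $(2M\beta+\gamma)$-admissible level-$(j+1)$ block with
\[
T_{j+1}=(T+B)\Delta .
\]
Its processor creates at most $2MBT$ message bits. It calls each of its children exactly once at every $(\Delta-5\theta)$-th call that it receives.
\end{lemma}

\begin{IEEEproof}
Unless stated otherwise, probabilities refer to the \emph{auxiliary law}, in which the pairs $(S,V)$ of the $M$ children are independent and follow their model law. By (A1), it is within $M\beta$ of the actual law. Put $\sigma=2+6j\le\ell/8$.

\textit{Step 1: the new stream.} For $1\le i\le T$, let $X_i$ consist of the $i$-th batches of the children and $s$ fresh bits. Let $N_i\le 2MB$ be its length. Let $Q_i$ be the product of the children's forecasts and the uniform law on the fresh bits. Let $\mathcal F_i$ be generated by the children's side information and $X_1,\dots,X_i$, so that $Q_i$ is the law of $X_i$ given $\mathcal F_{i-1}$. The quantity $J_i=-\log Q_i(X_i)$ is $s$ plus the sum of the children's $i$-th loads. Define
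\[
m_i=\lfloor\E J_i\rfloor,\qquad f_i=m_i-s/2\ge0,\qquad D_i=J_i-m_i,\qquad D_0=0 .
\]

Add to the design independent random invertible matrices $A_i$ of size $N_i$, and a delay $d$, uniform on $\{0,\dots,\Delta-1\}$. Call $A_iX_i$ the $i$-th \emph{stack}. Its bit in position $r\le N_i$ is frozen if $r\le f_i$, and is a message bit if $r>f_i+s$. Otherwise the bit is assigned the \emph{time}
\[
(i-1)\Delta+r-f_i .
\]
Batch $t$ of the new stream consists of the bits with time $t-d$. It has at most $s/\Delta=B$ bits, and $(T+B)\Delta$ batches suffice. The frozen and message bits of the children keep their status. We write $Z_{i,r}$, $\tilde\xi_{i,r}$ and $R_i$ for the quantities of Lemma~\ref{lem:hash} belonging to $(Q_i,A_i,X_i)$.

\textit{Step 2: the forecast rule.} Call $D_1,\dots,D_i$ \emph{regular} if $|D_h|\le s/4$ and $|D_h-D_{h-1}|\le\theta$ for all $1\le h\le i$. When $D_1,\dots,D_{i-1}$ is regular, put
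\[
z_i=m_i+\lfloor D_{i-1}\rfloor-2\theta,\qquad u_i=(i-1)\Delta+z_i-f_i .
\]
The \emph{zone} of stack $i$ is the set of positions $z_i<r\le z_i+4\theta$. These have the times $u_i+1,\dots,u_i+4\theta$. Regularity gives
\begin{equation}\label{eq:sep}
\Delta\le z_i-f_i\le s-\Delta-4\theta,\qquad u_i-u_{i-1}\ge\Delta-\theta\quad(i\ge2).
\end{equation}
Hence the zones occur one after another, and each depends only on earlier stacks.

The rule decodes the stacks in order, using the decoded words in place of the $X_i$. While $i$ is the first undecoded stack, it makes the following forecasts.
\begin{itemize}
\item Bits of earlier stacks are certain, with the values computed from the decoded words.
\item Bits of later stacks, and bits of stack $i$ in positions up to $z_i$, are fair.
\item A bit in the zone of stack $i$ receives its rounded forecast for $(Q_i,A_i)$.
\end{itemize}
After time $u_i+4\theta$, the rule decodes $X_i$ as the most likely word under $Q_i$ that agrees to depth $z_i+4\theta$. Once every stack is decoded, all remaining bits are certain. If the rule meets a conditioning event of probability zero, or the decoded $D_i$ cease to be regular, it gives up and forecasts all remaining bits as fair.

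\textit{Step 3: a good event.} Let $\mathcal G$ be the event that $D_1,\dots,D_T$ is regular and that, for every $i$,
\begin{itemize}
\item $J_i\le N_i+\ell$;
\item $2^{z_i}Z_{i,z_i}\le1+3\cdot2^{-\ell/4}$;
\item $X_i$ is the unique most likely word that agrees to depth $z_i+4\theta$.
\end{itemize}
We use Bernstein's inequality in the following form: a sum of independent centered variables, each at most $h$ in absolute value and with total variance at most $v$, exceeds $\sqrt{2v\ell}+h\ell$ in absolute value with probability at most $2e^{-\ell}$. By (A2) and~\eqref{eq:par}, each of the bounds
\begin{align*}
|D_i|&\le\sqrt{2\ell}\,\Delta\sigma+2B\ell+1\le s/4,\\
|D_i-D_{i-1}|&\le\sqrt{2c_1\Delta\ell}+4B\ell+1=(2\sqrt{c_0c_1}+4)B\ell+1\le\theta
\end{align*}
fails with probability at most $2e^{-\ell}$. Also $\Pr(J_i>N_i+\ell)\le2^{-\ell}$, by counting words. If $|D_i-D_{i-1}|\le\theta$, then
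\begin{equation}\label{eq:inzone}
z_i+\theta\le J_i\le z_i+3\theta+1 .
\end{equation}
Now apply Lemma~\ref{lem:hash}(a) and (b) conditionally on $\mathcal F_{i-1}$, on the event that $D_1,\dots,D_{i-1}$ is regular, and take expectations. Summing over $i$ gives $\Pr(\mathcal G^c)=O(T2^{-\ell/2})\le\gamma$.

On $\mathcal G$ the rule never gives up and decodes every stack correctly, by induction on $i$. By~\eqref{eq:inzone}, also $z_i\le N_i$, so all positions before a zone exist.

\textit{Step 4: proof of (A1).} Condition on the children's side information, the matrices and $d$. These have the same distribution under the auxiliary law and the new model law. The sequence $(X_i)$ has conditional probability $\prod_iQ_i(X_i)$. On $\mathcal G$ it is determined by the new frozen bits and the new stream. The new model law gives these the conditional probability
\[
\prod_i\Big(2^{-z_i}\prod_{z_i<r\le z_i+4\theta}2^{-\tilde\xi_{i,r}}\Big)\ \ge\ (1-4T2^{-\ell/4})\prod_iQ_i(X_i),
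\]
by~\eqref{eq:lr}. By~\eqref{eq:tv}, the two laws of the new pair $(S,V)$ differ by at most $5T2^{-\ell/4}\le\gamma$. This proves (A1), with error $M\beta+\gamma$. It also shows that every function $H$ of the new pair with $0\le H\le4B^2$ satisfies
\begin{equation}\label{eq:transfer}
\tilde\E H\le\E[H\ind_{\mathcal G}]+8B^2\gamma .
\end{equation}

\textit{Step 5: the deviation of a load.} Fix $t$. Write the new load $\iota_t$ as the number $\Phi$ of bits outside a zone that are forecast as fair, plus the self-information of the zone bit, if there is one. Under the model law the latter term has second moment at most $2$. On $\mathcal G$,
\[
\Phi=\#\{1\le i\le T:\ 1\le t-d-(i-1)\Delta\le z_i-f_i\}.
\]
Let $i_0\in\{1,\dots,T\}$ be nearest to $t/\Delta$, and put $y=s/2+D_{i_0}$. Every stack that contributes to batch $t$ has $|i-t/\Delta|\le B$, and so $|i-i_0|\le B+1$. For these stacks, regularity gives
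\[
|z_i-f_i-y|\le(B+2)\theta+2\theta+1\le\Delta .
\]
The values $i-1$ counted by $\Phi$ therefore include all integers of $[0,T-1]$ in $[\frac{t-y}\Delta+1,\frac t\Delta-1]$, and they all lie in $[\frac{t-y}\Delta-2,\frac t\Delta]$. Hence $|\Phi-\phi(y)|\le3$ on $\mathcal G$, where $\phi(y)$ is the length of
\[
\{v\in[0,T-1]:\ 0\le t-v\Delta\le\min(y,s)\}.
\]
The function $\phi$ takes values in $[0,B]$ and is $(1/\Delta)$-Lipschitz. Since $\sd(y)\le\sqrt M\sigma=\Delta\sigma$, we have $\sd(\phi(y))\le\sigma$. Apply~\eqref{eq:transfer} to $H=(\Phi-\E\phi(y))^2$. Under the model law this gives
\[
\sd(\iota_t)\le\sigma+3+\sqrt{8B^2\gamma}+\sqrt2\le\sigma+6 .
\]

\textit{Step 6: the increments of the loads.} Let $\kappa_u$ be the load of the bits with time $u$, so that $\iota_t=\kappa_{t-d}$. The event $\mathcal G$ and the sequence $\kappa$ do not depend on $d$. Therefore
\begin{equation}\label{eq:avg}
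\E[\ind_{\mathcal G}(\iota_t-\iota_{t-1})^2]=\frac1\Delta\,\E\Big[\ind_{\mathcal G}\sum_{u\in\mathcal I}(\kappa_u-\kappa_{u-1})^2\Big],\qquad \mathcal I=\{t-\Delta+1,\dots,t\}.
\end{equation}
On $\mathcal G$, the contribution of stack $i$ to $\kappa$ rises from $0$ to $1$ at time $(i-1)\Delta+1$. It stays at $1$ through time $u_i$, takes the values $\tilde\xi_{i,r}$ in the zone, and is $0$ afterwards. At most one initial rise falls in $\mathcal I$. The other increments of stack $i$ lie in $\mathcal I_i=[u_i+1,u_i+4\theta+1]$, and these intervals are disjoint by~\eqref{eq:sep}.

Let $E_i$ be the event that $D_1,\dots,D_{i-1}$ is regular and $\mathcal I_i$ meets $\mathcal I$. By \eqref{eq:rough} and~\eqref{eq:inzone}, on $\mathcal G$ the sum in~\eqref{eq:avg} is at most
\[
2+2\sum_i\ind_{E_i}(10+16R_i).
\]
By~\eqref{eq:sep}, at most two of the events $E_i$ occur. Moreover $E_i\in\mathcal F_{i-1}$, and $\E[R_i\mid\mathcal F_{i-1}]\le c_*$ by Lemma~\ref{lem:hash}(c). So \eqref{eq:avg} is at most $(42+64c_*)/\Delta$. By~\eqref{eq:transfer}, $\tilde\E(\iota_t-\iota_{t-1})^2\le c_1/\Delta$. This completes (A2).

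\textit{Step 7: the schedule.} The time at which a stack is decoded depends on the data, but the schedule must not. At every $(\Delta-5\theta)$-th call, after reading that call and before answering it, the processor calls all its children. If it holds a decoded word that it has not yet passed on, it delivers the corresponding batches. Otherwise these calls are idle.

Suppose that $\mathcal G$ occurs and that no child is in the exceptional event of (A3). The processor needs $Q_i$ for the first time when it answers the call that delivers batch $d+u_i$. For $i=1$ it has called its children by then, since $u_1\ge\Delta$. For $i\ge2$, suppose inductively that it decoded $X_{i-1}$ on receiving batch $d+u_{i-1}+4\theta$. By~\eqref{eq:sep}, at least $\Delta-5\theta$ calls lie between these two events, counting both; idle calls only increase this number. During one of them the processor delivers the batches in $X_{i-1}$ and obtains $Q_i$ from the answers. So all its own answers follow the rule.

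By~\eqref{eq:sep}, at least $\Delta$ batches remain when $X_T$ is decoded. The children therefore receive their last batches too, and all processors learn their message bits. The excluded event has actual probability at most $(M\beta+\gamma)+M\beta$. On it, the processors send arbitrary messages of the scheduled lengths. This proves (A3).
\end{IEEEproof}

\subsection{Encoding and decoding upper bounds: fixed-length messages}

\begin{theorem}\label{thm:main}
For every discrete memoryless channel of positive capacity, and all $\epsilon$ and $P_e$, there is an $(\epsilon,P_e)$-code of blocklength $n=O(\Lambda^{12}/\epsilon^2)$ with a fixed-message-length encoder and decoder in Implementation Model $(\lambda,\mu)$ such that
\[
\bmt(\mathrm{encoder})+\bmt(\mathrm{decoder})=O\!\left(\lambda\,k\log^7\frac1{\epsilon P_e}\right).
\]
\end{theorem}

\textit{Remark:} Taking $P_e=\epsilon$ gives codes within $\sqrt n\,\mathrm{polylog}(n)$ bits of $nC$, with vanishing error probability and total circuit energy $n\,\mathrm{polylog}(n)$.

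\begin{IEEEproof}
Apply Lemma~\ref{lem:base} once and Lemma~\ref{lem:merge} $K$ times. Since $T_{j+1}/L_{j+1}=T_j/L_j+B/L_j$, we have
\begin{equation}\label{eq:T}
T_j=O(\sqrt\ell\,L_j)
\end{equation}
uniformly in $j$. In particular $T_j\le2^{\ell/100}$ at each step. The final block is $\beta$-admissible with $\beta\le(3M)^K\gamma\le n^2\gamma\le2^{-\ell/7}$.

\textit{Rate.} Let $N$ be the number of source bits and $F$ the number of frozen bits. The latter is a function of the design. Given the channel outputs, the self-information of the source bits is $N-\sum\imath(x;y)$. By Chebyshev's inequality it is at most $h=N-nI+O(\sqrt n)$ with probability at least $15/16$. So there is a list of at most $2^h$ words, determined by the design and the outputs, which contains the frozen word with probability at least $15/16$. By (A1), the same event has model probability at least $7/8$. Under the model law the frozen word is uniform, so
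\[
\tfrac78\le\E\min(1,2^{h-F})\le1-\tfrac12\Pr(F\ge h+1).
\]
Thus $F<h+1$ with probability at least $3/4$. In that case the number of message bits is
\[
k\ge N-F-BT_K\ge nI-O(\ell^2\sqrt n)\ge n(C-\epsilon).
\]
The last inequality holds when $c_2$ is large enough, because $\sqrt n\ge c_2\ell^2/\epsilon$.

\textit{Error probability.} Condition on the design, the frozen bits and the level-$K$ stream. By Markov's inequality, the conditional probability of the exceptional event in (A3) is at most $2\beta\le P_e$ with probability at least $1/2$. We can therefore fix values of all three for which this bound and the rate bound both hold. Since the map from the source bits is a bijection, the message bits remain uniform. The decoder feeds the fixed stream to the top processor in $T_K$ calls, which are internal to that node. This defines an $(\epsilon,P_e)$-code.

\textit{Layout.} A level-$0$ processor creates at most $I$ message bits per cell of its block. By~\eqref{eq:T}, a level-$(j+1)$ processor creates $O(\ell^2/L_j)$ per cell. The total over all levels is $O(1)$ per cell. Let each cell be a square of $O(1)$ lattice points. Proceeding upwards through the levels, we can place each processor, and one node for each of its message bits, inside its own block. Any two nodes of a level-$j$ block are at distance $O(L_j)$.

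\textit{Decoding energy.} Collecting the channel outputs and distributing the level-$0$ message bits costs $O(\Delta)$ per cell. The number of calls to a level-$j$ processor is at most
\[
T_K(\Delta-5\theta)^{j-K}=O(\sqrt\ell\,L_j)\Big(1-\frac5{2B}\Big)^{j-K}=O(\sqrt\ell\,L_j),
\]
because $K\le B$. For $j<K$, a call and its answer move $O(B)$ bits a distance $O(\Delta L_j)$. The block has $L_j^2$ cells, so the cost per cell is
\[
O\big(\sqrt\ell\,L_j\cdot B\cdot\Delta L_j/L_j^2\big)=O(\ell^6).
\]
Sending the level-$(j+1)$ message bits to their output nodes costs $O(\ell^2/L_j)\cdot O(\Delta L_j)=O(\ell^6)$ per cell. There are $O(\ell)$ levels, so the total is $O(n\ell^7)$.

\textit{Encoding energy.} The encoder uses the same layout and works downwards. Each processor collects its message bits and receives its stream from its parent; at the top the stream is a constant. It assembles its stacks, inverts its matrices, discards the fresh bits, and sends each child its stream. The level-$0$ processors convert labels to channel inputs and send these to the output nodes. By~\eqref{eq:T}, the same estimates give $O(n\ell^7)$. Finally, $\ell=O(\Lambda)$ and $n\le2k/C$.
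\end{IEEEproof}

\subsection{What is the price of approaching capacity?}

\begin{corollary}
Fix a BSC with crossover probability in $(0,1/2)$. Let $E^*(\epsilon,P_e)$ be the infimum of the decoding energy per bit over all $(\epsilon,P_e)$-codes with fixed-message-length decoders. There are constants $c,c'>0$ such that, for all sufficiently small $\epsilon$ and $P_e$,
\[
c\,\mu\lambda\Big(\log\frac1{\epsilon P_e}\Big)^{1/2}\le E^*(\epsilon,P_e)\le c'\mu\lambda\Big(\log\frac1{\epsilon P_e}\Big)^{7}.
\]
\end{corollary}
\begin{IEEEproof}
The upper bound is Theorem~\ref{thm:main}. The lower bound is Grover's. For small $P_e$, Theorem~1 of~\cite{Grover} gives $\Omega(\lambda\sqrt{\log(1/P_e)})$ bit-meters per bit. Small $P_e$ also forces $n$ to be large, and then Theorem~3 of~\cite{Grover} gives $\Omega(\lambda\sqrt{\log n})$. For large $n$ and $P_e\le1/4$, every code has $k\le nC-\Omega(\sqrt n)$~\cite{PPV}. Hence $n=\Omega(\epsilon^{-2})$, and the larger of the two bounds is $\Omega(\lambda\sqrt\Lambda)$.
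\end{IEEEproof}

\section{Gate-level circuits, and the limitations of the upper bounds}
\label{sec:gates}

Theorem~\ref{thm:main} lets a processor compute posterior probabilities for free. Does the saving survive when this computation must also be laid out in the plane?

\subsection{The erasure channel}

\begin{theorem}\label{thm:bec}
On a binary erasure channel of positive capacity, there are $(\epsilon,P_e)$-codes of blocklength $O(\Lambda^{12}/\epsilon^2)$ with gate-level encoders and decoders that spend $\lambda k\Lambda^{O(1)}$ bit-meters.
\end{theorem}
\begin{IEEEproof}
Use the construction above with $b=1$. By induction, every distribution $Q$ in it is a product of fair and certain bits. Each conditional probability is therefore $0$, $1/2$ or $1$, and each $J_i$ is an integer. Forecasts and most likely words are found by Gaussian elimination on matrices of size $\poly(\ell)$.

A level-$j$ processor keeps one record of $\poly(\ell)$ bits for each of its stacks. The record holds the matrix, the batch lengths, the number $m_i$, the frozen bits, the bits received so far and the decoded word. By~\eqref{eq:T} there are $O(L_j)$ records. One call reads or writes $O(B)$ of them, and otherwise evaluates a Boolean circuit with $\poly(\ell)$ gates.

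The addresses of these records depend on the data. To access them on a fixed schedule, store the records along one row of cells of the block. For each access, pass an address and a record-sized register along the whole row and back. Each record compares the address with its own and, if they match, performs the read or write.

Enlarge the cells to side $\poly(\ell)$, so that they have room for the gates and records of all levels. A call to a level-$j$ processor now costs $\poly(\ell)L_j$, including the messages to and from its parent. There are $O(\sqrt\ell L_j)$ calls and $L_j^2$ cells, so the cost is $\poly(\ell)$ per cell and level. Input and output are accounted for as before. The encoder only multiplies by fixed matrices and moves bits between fixed locations, so it satisfies the same bound.
\end{IEEEproof}

\subsection{Binary-input symmetric channels}

For these channels we prove a weaker bound, using pruned polar codes. Let $H(V)$ be the conditional entropy of a uniform input to a binary-input channel $V$ given its output. We need the one-step estimate behind the main theorem of Guruswami, Riazanov and Ye.

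\begin{lemma}[\cite{GRY}]\label{lem:gry}
For every $\delta>0$ there is $\alpha\in(0,\delta)$ such that the following holds for every sufficiently large power of two $q$. Put $\Psi(V)=(H(V)(1-H(V)))^\alpha$. Every binary-input symmetric channel $V$ with finite output alphabet has an invertible $q\times q$ binary kernel whose successive-cancellation channels $V_1,\dots,V_q$ satisfy $\sum_i\Psi(V_i)\le q^{1/2+\delta}\Psi(V)$.
\end{lemma}

\begin{theorem}\label{thm:bms}
Fix a binary-input symmetric channel of positive capacity with finite output alphabet, and fix $\delta'>0$. There are $(\epsilon,P_e)$-codes with gate-level encoders and decoders that spend $O(\lambda k(\epsilon P_e)^{-\delta'})$ bit-meters. The implied constant depends on $\delta'$.
\end{theorem}
\begin{IEEEproof}
Apply Lemma~\ref{lem:gry} with $\delta=\min(\delta'/48,1/20)$ and with $q$ a power of four. Put $x=1/(\epsilon P_e)$, let $n=q^K$ be the least power of $q$ with $n\ge x^8$, and put $\eta=1/(4nx)$.

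Grow a tree of channels from $W$. Call a channel \emph{live} if $\eta<H<1-\eta$, and split each live channel of depth less than $K$ with its kernel. A channel of depth $j$ stands for $n/q^j$ bits. Leaves with $H\le\eta$ carry the message, and the other leaves are frozen. By Lemma~\ref{lem:gry}, the number of live channels of depth $j$ is
\[
T_j\le(2/\eta)^\alpha q^{j(1/2+\delta)}\le n^{3\delta}q^{j/2}.
\]
By the chain rule, the entropies of the leaves, counted with multiplicity, sum to $n(1-C)$. So at most $n(1-C)/(1-\eta)+T_K\le n(1-C+\epsilon)$ bits are frozen.

Decode by successive cancellation, keeping probabilities to $p$ binary digits. Take the frozen bits to be random, and suppose that all earlier bits have been supplied correctly. Let $\rho_j$ bound the mean absolute error of the probabilities computed at depth $j$, so that $\rho_0\le2^{-p}$. The product of the $q$ inputs to a kernel is within mean total variation $q\rho_j$ of the true posterior. Conditioning on earlier bits at most doubles this mean error. Hence $\rho_{j+1}\le2q\rho_j+2^{-p}$, and $\rho_j\le n^22^{-p}$ for all $j\le K$. Each message bit is then wrong with probability at most $\eta+2n^22^{-p}$. Some $p=O(\log n)$ makes the block-error probability at most $P_e$, and the frozen bits can be fixed by averaging.

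A kernel applied to a depth-$j$ channel joins $q$ adjacent squares of $q^j$ cells each. Implement each use of a kernel by its own Boolean circuit of $\poly(\log n)$ gates, placed in the joined square. That square hosts $T_j$ such circuits. The number of gates per cell is therefore at most $\sum_jT_jq^{-j}\poly(\log n)=O(n^{4\delta})$, so cells of side $O(n^{2\delta})$ suffice. Each wire of a depth-$j$ kernel has length $O(q^{j/2}n^{2\delta})$ and is used once. The cost per cell is at most
\[
\sum_{j<K}T_j\,q^{-j}\,q^{j/2}\,n^{2\delta}\poly(\log n)=O(n^{6\delta})=O(x^{48\delta}).
\]
The encoder inverts the kernels in the same layout.
\end{IEEEproof}

The $\Omega(n^{3/2})$ bounds of~\cite{BKpolar} do not conflict with this theorem, since they concern the full polar transform rather than a pruned one.

\subsection{Limitations}

On a general channel, the processors of Theorem~\ref{thm:main} sum over as many as $2^{\poly(\ell)}$ words. The model does not charge for this, but a physical circuit would. We have not proved a polylogarithmic gate-level bound for the BSC.

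As in~\cite{Grover}, we do not charge for idle storage or for the clock. Our decoder is also slow, since the top processor handles at least $1/\epsilon$ batches in sequence. The results therefore give no comparable bound on the product of area and time. Finally, the codes are obtained by a random choice, and the constants are far too large for practical use.

\section{Discussions and conclusions}

The information-friction lower bounds show that reliable communication near capacity cannot have bounded circuit energy per bit. Theorem~\ref{thm:main} shows that their slow growth reflects the problem itself: on every discrete memoryless channel, polylogarithmic energy per bit is enough, at nearly the shortest possible blocklength. The polynomial costs of earlier decoders are thus properties of particular codes and layouts. By Theorem~\ref{thm:bms}, this conclusion stands on symmetric channels even when every gate is counted.

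What is the correct exponent? We have not determined it, and we do not claim that either $1/2$ or $7$ is sharp. In particular, at a fixed gap the lower bound $\sqrt{\log(1/P_e)}$ is attained by gathering a block of length $O(\log(1/P_e))$ at one node. It would be interesting to reach $\sqrt{\log(1/P_e)}\,\mathrm{polylog}(1/\epsilon)$ uniformly in both parameters. Another question is whether the random matrices in Lemma~\ref{lem:merge} can be replaced by maps whose soft posteriors are easy to compute. That would extend Theorem~\ref{thm:bec} to the BSC.

\appendix[Proof of Lemma~\ref{lem:hash}]

Fix $X=x$. For $x'\ne x$, the vector $A(x'-x)$ is uniform among the nonzero vectors, so $x'$ agrees to depth $a$ with probability at most $2^{-a}$. Two distinct nonzero binary vectors are linearly independent, so their images form a uniform pair of distinct nonzero vectors. The agreement events of two different words therefore have nonpositive covariance.

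\textit{Part (a).} Call $x'$ heavy if $Q(x')>2^{-a-\ell}$, and light otherwise. The heavy words have total probability $\pi_0=\Pr(J<a+\ell)$. If $x$ is light, it contributes at most $2^{-\ell}$ to $2^aZ_a$. The contribution of the heavy words has mean at most $\pi_0$, so it exceeds $2^{-\ell/4}$ with probability at most $2^{\ell/4}\pi_0$. The contribution of the other light words has mean at most $1$ and variance at most $2^a\sum_{\rm light}Q(x')^2\le2^{-\ell}$. It exceeds $1+2^{-\ell/4}$ with probability at most $2^{-\ell/2}$. Adding the probability $\pi_0$ that $X$ is heavy proves (a).

\textit{Part (b).} At most $2^J$ words are at least as likely as $x$. If $J\le a-\ell$, the probability that one of them other than $x$ agrees to depth $a$ is at most $2^{-\ell}$.

\textit{Part (c).} For $p\in[0,1]$ we have
\[
\sqrt{p/2}+\sqrt{(1-p)/2}\le1-\tfrac12(p-\tfrac12)^2 .
\]
Extend the function $\sqrt{\pi/2}\,[(1+\log^2(2\pi))^4-1]$ by $0$ at $\pi=0$. It is bounded on $[0,1]$ and vanishes to second order at $1/2$, so it is at most an absolute constant times $(\pi-\frac12)^2$. Also $(1+cv)^4-1\le c[(1+v)^4-1]$ for $v\ge0$ and $0\le c\le1$. Hence there is an absolute $c>0$ such that, for all $p$, the two terms $\pi=p$ and $\pi=1-p$ satisfy
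\[
\sum_{\pi}\sqrt{\pi/2}\,\big(1+c\log^2(2\pi)\big)^4\le1 .
\]
For fixed $A$, this says that
\[
\Gamma_r=(2^rZ_r)^{-1/2}\prod_{h\le r}\big(1+c(\xi_h-1)^2\big)^4,\qquad0\le r\le N,
\]
is a nonnegative supermartingale as the bits of $AX$ are revealed, with $\Gamma_0=1$. Its maximum $\Gamma^*$ satisfies $\Pr(\Gamma^*\ge v)\le1/v$, and so $\E(\Gamma^*)^{1/2}\le2$.

Put $r^*=\min(\lfloor J\rfloor,N)$ and $G=2^{r^*}Z_{r^*}$. Given $X$, the index $r^*$ is fixed, so $\E[G\mid X]\le2^{r^*}Q(X)+1\le2$. We bound $R$ in three ranges.

For $r\le r^*$,
\[
c\sum_{r\le r^*}(\xi_r-1)^2\le\prod_{r\le r^*}\big(1+c(\xi_r-1)^2\big)\le(\Gamma^*)^{1/4}G^{1/8}.
\]
By the Cauchy--Schwarz inequality, the right side has expectation at most $2^{1/2}\cdot2^{1/8}$.

The range $r^*<r\le N$ is nonempty only if $r^*=\lfloor J\rfloor$. There the indicators vanish, the $\xi_r$ are nonnegative, and they sum to $\log(Z_{r^*}/Q(X))\le1+\log G$. The sum of their squares is at most $\max(0,1+\log G)^2$, whose expectation is bounded because $\E G\le2$.

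The range $r>N$ contributes at most $\max(0,J-N)$. This has bounded expectation because $\Pr(J>N+v)\le2^{-v}$. Adding the three bounds proves (c). \hfill$\blacksquare$

\end{document}
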